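\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IS}{\textsc{Independent Set}}
\newcommand{\CN}{\textsc{Chromatic Number}}

\title{Nearly Tight Inapproximability for Problems\\ Parameterized by Rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that \IS{} and \CN{} on $n$-vertex graphs of rank-width $k$ cannot be approximated within a factor $2^{k^{2-\eps}}$ in time $2^{O(k^{2-\eps})}n^{O(1)}$ for any $\eps>0$, unless the Satisfiability Hypothesis fails.
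For \IS{} both exponents are best possible: the problem can be solved exactly in time $2^{O(k^2)}n^{O(1)}$ and approximated within $2^{k^2}$ in polynomial time.
Thus the lower bound of Bergougnoux, Korhonen, and Nederlof [STACS 2023] for exact algorithms extends to almost every nontrivial approximation ratio.
Linear rank-width behaves differently. Given a vertex ordering of width $k$, we approximate both problems within $8^{k+1}$ in polynomial time, and we show that this exponent is optimal up to a logarithmic factor.
The lower bounds come from an interactive proof system whose soundness is measured in the rank metric.
\end{abstract}

\section{Introduction}

Rank-width, introduced by Oum and Seymour~\cite{OS06}, measures how well a graph can be taken apart along cuts of small rank over $\F_2$.
It is bounded on the same graph classes as clique-width, it can be exponentially smaller, and it can be approximated within a constant factor in single-exponential time.
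Bui-Xuan, Telle, and Vatshelle~\cite{BTV10} solved \IS{} on graphs of rank-width $k$ in time $2^{O(k^2)}n^{O(1)}$.
Bergougnoux, Korhonen, and Nederlof~\cite{BKN23} proved that the quadratic exponent is necessary under the Exponential Time Hypothesis (ETH), and Liu and Meng~\cite{LM26} extended this to unweighted domination problems.

ETH has since been refuted~\cite{Cla26,Ope26}, but the lower bound for \IS{} survives in two forms.
Molter~\cite{Mol26} excluded time $2^{o(k^2)}n^{O(1)}$, with an effective little-$o$, assuming $\mathrm{FPT}\ne\mathrm{W}[1]$.
The MIT Hardness Group~\cite{MIT26} observed that the reduction of~\cite{BKN23} excludes time $2^{O(k^{2-\eps})}n^{O(1)}$ under the \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH90}.
We use SH in the following equivalent form~\cite{MIT26}: for no $\eps>0$ can \textsc{3-CNF-SAT} on $N$ variables be solved in time $2^{O(N^{1-\eps})}$.

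These bounds concern exact algorithms, and the reduction of~\cite{BKN23} guarantees a gap of only $1+2^{-\Omega(k)}$.
It is natural to ask whether approximation avoids the quadratic exponent.
For treewidth, approximation helps considerably. \IS{} has an $r$-approximation in time $2^{O(\mathrm{tw}/r)}n^{O(1)}$~\cite{CHLN05}, and an $o(\mathrm{tw})$-approximation in polynomial time~\cite{CFH23}.
For rank-width, the only lower bound we are aware of is inherited from $k$-vertex graphs: a near-linear PCP~\cite{Din07} followed by graph products excludes ratio $2^{k^{1-\eps}}$ in time $2^{O(k^{1-\eps})}n^{O(1)}$.
This leaves room even for an approximation scheme running in time $2^{O(k)}n^{O(1)}$.

We show that approximation gives almost no advantage.

\begin{theorem}\label{thm:main}
Assume SH. For every $\eps>0$, neither \IS{} nor \CN{} has a $2^{k^{2-\eps}}$-approximation running in time $2^{O(k^{2-\eps})}n^{O(1)}$, even if a rank decomposition of width at most $k$ is given.
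\end{theorem}

For \IS{}, neither occurrence of $2-\eps$ can be replaced by $2$.
For the running time this is the algorithm of~\cite{BTV10}.
For the ratio, return a single vertex if $n\le 2^{k^2}$, and otherwise run the exact algorithm, which then takes polynomial time.
For \CN{}, repeatedly removing a maximum independent set gives a $(1+\ln n)$-approximation in time $2^{O(k^2)}n^{O(1)}$.
So for this problem the achievable ratio drops from $2^{k^{2-o(1)}}$ to logarithmic once the exponent of the running time reaches $k^2$.

On graphs of rank-width $O(\sqrt{\log n})$, these two algorithms run in polynomial time.
Slightly above this width, both problems become hard to approximate within an almost polynomial factor.

\begin{theorem}\label{thm:threshold}
Assume SH. There is $c>0$ such that, for every $\eps>0$, neither \IS{} nor \CN{} has a polynomial-time $n^{c/\log\log n}$-approximation on graphs of rank-width at most $(\log n)^{1/2+\eps}$.
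\end{theorem}

Our reduction encodes $N$ variables in rank-width $O(\sqrt N)$, with no logarithmic loss.
It therefore also gives a barrier at time $2^{o(k^2)}$.

\begin{theorem}\label{thm:tight}
If \IS{} or \CN{} has a $2^{k^2/\log^4 k}$-approximation running in time $2^{o(k^2)}n^{O(1)}$, given a rank decomposition of width at most $k$, then for every constant $a$, \textsc{CNF-SAT} with $N$ variables and at most $N^a$ clauses can be solved in time $2^{o(N)}$.
\end{theorem}

The clauses here have unbounded width. To our knowledge, the algorithms that refute ETH do not give this conclusion.

\paragraph{Linear rank-width.}
The exact lower bound of~\cite{BKN23} holds already for linear rank-width.
Theorem~\ref{thm:main} does not: for approximation the two parameters are quadratically far apart in the exponent.

\begin{theorem}\label{thm:linear}
Suppose that a graph is given with a vertex ordering of width at most $k$.
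\begin{enumerate}
\item Its vertex set can be partitioned in polynomial time into at most $8^{k+1}$ sets that induce cographs. Consequently, \IS{} and \CN{} have polynomial-time $8^{k+1}$-approximations.
\item Assume SH. There is $c>0$ such that, for every $\eps>0$, neither problem has a $2^{ck/\log k}$-approximation running in time $2^{O(k^{2-\eps})}n^{O(1)}$.
\end{enumerate}
\end{theorem}

The first part improves the bound of $3(k+2)!\,2^{\binom{k+1}{2}}$ cographs due to Ne\v{s}et\v{r}il, Ossona de Mendez, Rabinovich, and Siebertz~\cite{NORS21}.
It also gives $\chi(G)\le 8^{k+1}\omega(G)$ for graphs of linear rank-width $k$.

\paragraph{Our Method.}
The reduction of~\cite{BKN23} stores a $k\times k$ binary matrix in the subspace that an independent set spans across a cut.
A set that is $2^{\kappa}$ times smaller than intended can perturb this matrix by an arbitrary matrix of rank about $\kappa$.
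Already a perturbation of rank one can change every entry, so robustness in Hamming distance, which is what a PCP provides, does not give a large gap.
We need a proof system that tolerates errors of rank $\Omega(k)$.

We use interactive oracle proofs~\cite{BCS16,RRR16} in which each oracle is a matrix that the verifier multiplies by one random vector.
The accepting transcripts are the vertices of our graph, as in the reduction of Feige et al.~\cite{FGLSS96}.
The graph can test only one bilinear relation between two transcripts, but we show that this forces any large independent set to answer nearly linearly.
The rank-width depends only on the matrices that have been chosen and not yet queried. Our protocol has at most two of these at any time.

The protocol has matrices of dimension $O(\sqrt N)$, transcripts of $O(\sqrt N\log N)$ bits, and error $2^{-\Omega(\sqrt N)}$.
Lexicographic powers then raise the gap to almost $2^N$ and leave the rank-width essentially unchanged.
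They do increase the linear rank-width, which explains Theorem~\ref{thm:linear}.
To obtain a coloring we make the protocol zero-knowledge, following the idea of Feige and Kilian~\cite{FK98}.

The protocol adapts several known tools.
It starts with the sumcheck protocol~\cite{LFKN92}, masked as in~\cite{FS24,XZZ19}.
It ends with recursive folding of an encoded vector, as in WHIR~\cite{ACFY24} and Ligerito~\cite{NA25}, which build on~\cite{AHIV17,BCC16,RR20}.
We fold Gabidulin codes~\cite{Del78,Gab85}.
Li, Xing, Yuan, and Zhu~\cite{LXYZ26} proved proximity gaps for these codes and built a Ligero-type protocol from them; Lemma~\ref{lem:fold} is an elementary statement of the same kind.
Between the two parts we must turn an $\F_2$-linear claim into one that is linear over a large field.
The ring switching of Diamond and Posen~\cite{DP24} does this with a message as long as our whole witness, so we use a halving argument on the powers of the Frobenius map instead.
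Proofs with linear queries were used for exponential-time inapproximability of linear equations in~\cite{BHI24}.

\paragraph{Organization.}
Section~\ref{sec:prel} fixes notation.
Section~\ref{sec:graph} turns protocols into graphs of small rank-width, and Section~\ref{sec:protocol} constructs the protocol.
Section~\ref{sec:reduction} derives all the lower bounds.
Section~\ref{sec:linear} gives the algorithm for linear rank-width, and Section~\ref{sec:conc} lists open problems.

\section{Notation}\label{sec:prel}

We write $[i]=\{1,\dots,i\}$, and $\log$ has base two.

\paragraph{Graphs.}
The independence, clique, and chromatic numbers of $G$ are $\alpha(G)$, $\omega(G)$, and $\chi(G)$.
\emph{Cographs} are the graphs obtained from single vertices by disjoint unions and complete joins.
They satisfy $\chi=\omega$, and maximum independent sets and optimal colorings of cographs can be found in polynomial time~\cite{CLS81}.
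Our lower bounds apply even to algorithms that only estimate the optimum value.

\paragraph{Width parameters.}
The \emph{cut-rank} of $A\subseteq V(G)$ is the $\F_2$-rank of the adjacency matrix with rows $A$ and columns $V(G)\setminus A$.
The cut-rank of a disjoint union of sets is at most the sum of their cut-ranks.
A \emph{rank decomposition} is a rooted binary tree with leaf set $V(G)$.
Its width is the largest cut-rank of the set of leaves below a node.
The width of a vertex ordering is the largest cut-rank of a prefix.
\emph{Rank-width} and \emph{linear rank-width} are the respective minimum widths.

The \emph{lexicographic power} $G^t$ has vertex set $V(G)^t$.
Two tuples are adjacent if their entries in the first coordinate where they differ are adjacent in $G$.
The following facts are standard.

\begin{lemma}\label{lem:power}
We have $\alpha(G^t)\le\alpha(G)^t$ and $\chi(G^t)\le\chi(G)^t$.
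A rank decomposition of $G$ of width $k$ yields one of $G^t$ of width at most $k+1$.
\end{lemma}
\begin{proof}
The first entries of an independent set of $G^t$ are independent in $G$, and the tuples with a given first entry give an independent set of $G^{t-1}$.
Coloring each coordinate separately gives the second inequality.

For the decomposition, replace every leaf by a copy of the tree, and repeat until there are $t$ levels.
The leaves below a node form a set $\{(v_1,\dots,v_{j-1})\}\times A\times V(G)^{t-j}$, where $A$ has cut-rank at most $k$ in $G$.
The column of a tuple that does not start with $(v_1,\dots,v_{j-1})$ is constant.
The other columns are columns of the cut matrix of $A$, with repeated rows.
\end{proof}

\paragraph{Finite fields.}
Throughout, $d$ is a sufficiently large power of two and $K=\F_{2^d}$.
We write $\sigma(u)=u^2$ for the Frobenius map and $\Tr\colon K\to\F_2$ for the trace.
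The coordinates of $x\in K^m$ are $x[0],\dots,x[m-1]$, and $x\cdot y=\sum_j x[j]y[j]$.
On $K^3$ we use the nondegenerate $\F_2$-bilinear form $\langle q,a\rangle=\Tr(q\cdot a)$.
Ranks, dimensions, and spans are taken over $\F_2$.
Every $\F_2$-linear map $K\to K$ can be written uniquely as $\sum_{j<d}c_j\sigma^j$ with $c_j\in K$.

\section{Structural Results on Transcript Graphs}\label{sec:graph}

\begin{definition}
A \emph{protocol of length $s$} consists of $s$ positions, each designated as a \emph{coin} or a \emph{message}, a set of \emph{accepting transcripts} in $K^s$, and $R$ \emph{commitments}.
Commitment $i$ consists of a coin, called its \emph{seal}, and six consecutive later positions: three coins forming the \emph{query} $q_i\in K^3$, followed by three messages forming the \emph{answer} $a_i\in K^3$.
Different commitments use different positions.
A commitment is \emph{open} from its seal to the last position of its answer, inclusive.
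At most two commitments may be open at any position.
\end{definition}

The positions are filled from left to right.
The verifier draws each coin uniformly and independently from $K$.
The prover chooses each message knowing all earlier positions.
We write $\Omega$ for the set of coin sequences.
Just before the seal of commitment $i$, the prover fixes an $\F_2$-linear map $S_i\colon K^3\to K^3$.
We consider two kinds of prover.
\begin{itemize}
\item An \emph{honest} prover chooses a self-adjoint map, meaning that $\langle q,S_iq'\rangle=\langle q',S_iq\rangle$ for all $q,q'$, and answers $a_i=S_iq_i$.
\item A \emph{cheating} prover chooses an arbitrary linear map, and at the same time a set $O_i\subseteq K^3$ with $|O_i|\le 2^{d/32}$.
It may answer with any element of $S_iq_i+O_i$.
It may also give up, in which case the verifier rejects.
\end{itemize}
The \emph{error} of the protocol is the largest acceptance probability of a cheating prover.
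The seals are used only in the following definition.

\begin{definition}
The \emph{transcript graph} has the accepting transcripts as vertices.
Let $p$ be the first position at which two transcripts $\tau,\tau'$ differ.
If $p$ is a message, they are adjacent.
If $p$ is the seal of commitment $i$, they are adjacent if and only if
\[
\langle q_i,a_i'\rangle+\langle q_i',a_i\rangle=1,
\]
where $(q_i,a_i)$ is read from $\tau$ and $(q_i',a_i')$ from $\tau'$.
If $p$ is any other coin, they are not adjacent.
\end{definition}

\begin{lemma}\label{lem:width}
Every induced subgraph of the transcript graph has a rank decomposition of width at most $12d+1$ and a vertex ordering of width at most $s(12d+1)$.
Both can be computed in polynomial time from the list of its transcripts.
\end{lemma}
\begin{proof}
Fix a position $p$, a sequence $\nu\in K^{p-1}$, and a subset of $K$.
Let $A$ consist of the vertices that extend $\nu$ and whose $p$-th entry lies in this subset.
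Call such a set a \emph{bundle}.

A vertex $\tau'\notin A$ first differs from all vertices of $A$ at the same position $j\le p$.
Its column in the cut matrix of $A$ is constant unless $j$ is the seal of some commitment $i$.
In that case the column is a linear function of the pair $(q_i,a_i)$ of the row.
If commitment $i$ is not open at $p$, this pair is part of $\nu$, and the column is again constant.
Hence all columns are spanned by the all-one vector and the $6d$ binary coordinates of each of at most two open commitments.
So bundles have cut-rank at most $12d+1$.

Take the prefix tree of the transcripts, and group the children of each node in an arbitrary binary fashion.
The leaves below any node form a bundle, which gives the decomposition.
For the ordering, order $K$ arbitrarily and the transcripts lexicographically.
The vertices preceding a given vertex form a disjoint union of at most $s$ bundles.
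\end{proof}

\begin{lemma}\label{lem:honest}
The accepting transcripts that a deterministic honest prover produces on all coin sequences form an independent set.
\end{lemma}
\begin{proof}
Two of these transcripts first differ at a coin.
If it is the seal of commitment $i$, both use the same map $S_i$, and $\langle q_i,S_iq_i'\rangle+\langle q_i',S_iq_i\rangle=0$.
\end{proof}

The converse holds approximately.

\begin{lemma}\label{lem:extract}
If the protocol has error $\eta$, then every independent set of its transcript graph has size at most $(\eta+2R\,2^{-d/32})\,|\Omega|$.
\end{lemma}
\begin{proof}
Let $I$ be independent.
Two members of $I$ never first differ at a message.
So $I$ defines a strategy: as long as the current transcript is a prefix of a member of $I$, send the unique message that keeps it so.
The members of $I$ have distinct coin sequences, and this strategy ends in $I$ with probability $|I|/|\Omega|$.
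We turn it into a cheating prover.

Let $\nu$ be the transcript just before the seal of commitment $i$.
For $z\in K$, let $W_z\subseteq K^3\times K^3$ be the span of the pairs $(q_i,a_i)$ over the members of $I$ that extend $(\nu,z)$.
Since $I$ is independent, $W_z$ and $W_{z'}$ are orthogonal for $z\ne z'$ under the form
\[
\bigl((q,a),(q',a')\bigr)\mapsto\langle q,a'\rangle+\langle q',a\rangle .
\]
Call $z$ \emph{exceptional} if $W_z\not\subseteq\sum_{z'\ne z}W_{z'}$.
Choosing a vector that witnesses this for each exceptional $z$ gives a linearly independent family, so at most $6d$ values are exceptional.
If $z$ is not exceptional, then $W_z$ is orthogonal to itself.
Therefore the sum $W$ of the non-exceptional spaces $W_z$ is orthogonal to itself.

Let $U$ be the projection of $W$ to the first component, and let $O=\{a:(0,a)\in W\}$.
Then $\langle q,a\rangle=0$ for all $q\in U$ and $a\in O$, so $\dim O\le\operatorname{codim}U$.
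Choose a linear map $S\colon K^3\to K^3$ with $(q,Sq)\in W$ for all $q\in U$.
Every $(q,a)\in W$ satisfies $a\in Sq+O$.

If $\operatorname{codim}U\le d/32$, the cheating prover chooses $S_i=S$ and $O_i=O$; otherwise it chooses arbitrarily.
It follows the strategy of $I$, and gives up if the strategy prescribes no message or a forbidden answer.

Suppose that the coins lead to a member of $I$, but the prover gives up at commitment $i$.
Then either the seal is exceptional, or $\operatorname{codim}U>d/32$ and $q_i\in U$.
The exceptional values and $U$ depend only on $\nu$.
So these events have probabilities at most $6d/2^d\le 2^{-d/32}$ and $2^{-d/32}$.
Summing over $i$ gives $\eta\ge |I|/|\Omega|-2R\,2^{-d/32}$.
\end{proof}

\section{A Protocol for Satisfiability}\label{sec:protocol}

\paragraph{Gabidulin codes.}
For $x\in K^m$ with $m\le d/2$, define $\F_2$-linear maps $K\to K$ by
\[
E_x(u)=\sum_{j<m}x[j]\,\sigma^j(u),\qquad E_x^*(v)=\sum_{j<m}\sigma^{-j}(x[j]\,v).
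\]
They satisfy $\Tr(vE_x(u))=\Tr(uE_x^*(v))$, and $E_x$ depends $K$-linearly on $x$.
If $x\ne0$, then $E_x$ is a nonzero polynomial of degree at most $2^{m-1}$, so $\rk E_x\ge d-m+1>d/2$.

To \emph{commit to} $x=(x^0,x^1)\in K^m\times K^m$, the honest prover uses the self-adjoint map
\[
(u,v^0,v^1)\ \longmapsto\ \bigl(E^*_{x^0}(v^0)+E^*_{x^1}(v^1),\ E_{x^0}(u),\ E_{x^1}(u)\bigr).
\]
For an arbitrary linear map $S\colon K^3\to K^3$, let $X^0(u)$ and $X^1(u)$ be the last two components of $S(u,0,0)$.
We say that $S$ \emph{decodes to} $(x^0,x^1)\in K^m\times K^m$ if both $X^0+E_{x^0}$ and $X^1+E_{x^1}$ have rank at most $d/8$.
For a given $m$ there is at most one such pair.

\begin{lemma}\label{lem:fold}
Fix $S$ and $m\le d/2$. For all but at most one $\rho\in K$ the following holds.
If $x\in K^m$ satisfies $\rk(X^0+\rho X^1+E_x)\le d/16$, then $S$ decodes to some $(x^0,x^1)$, and $x=x^0+\rho x^1$.
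\end{lemma}
\begin{proof}
Multiplying the values of a map by an element of $K$ does not increase its rank.
If $S$ decodes to $(x^0,x^1)$, then $E_{x+x^0+\rho x^1}$ has rank at most $d/16+2\cdot d/8<d/2$, so $x=x^0+\rho x^1$.

Otherwise, suppose that distinct $\rho,\rho'$ admit vectors $x,x'$ as in the statement.
With $Y=X^0+\rho X^1$ and $Y'=X^0+\rho'X^1$, we have
\[
X^0=\frac{\rho'Y+\rho Y'}{\rho+\rho'},\qquad X^1=\frac{Y+Y'}{\rho+\rho'}.
\]
Hence $S$ decodes to $\bigl(\frac{\rho'x+\rho x'}{\rho+\rho'},\frac{x+x'}{\rho+\rho'}\bigr)$, a contradiction.
\end{proof}

\paragraph{High level description of the protocol.}
The prover packs a satisfying assignment into a vector over $K$ and commits to it.
Stage~1 reduces satisfaction of the formula to a few $\F_2$-linear equations about this vector.
Stage~2 reduces these to one $K$-linear equation.
Stage~3 repeatedly halves the length of the vector while maintaining one $K$-linear equation, until the vector is short enough to be sent.
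The prover also uses random masks. They play no role in the soundness proof, and make the distribution of the transcript independent of the assignment.

\paragraph{The construction.}
Let $\phi$ be a CNF formula with $N$ variables and at most $2^\ell$ clauses, each with at most $h$ literals, where $h,\ell\ge1$.
We may assume that $\phi$ has a clause and no empty clause.
By repeating clauses and literals, we make the clauses indexed by $\{0,1\}^\ell$ and give each exactly $h$ literals.
Let $C$ be a sufficiently large absolute constant, let $d$ be the least power of two with
\[
d\ge C(\sqrt N+h\ell),
\]
and put $R=\log d$.
We view a vector $w\in K^{d/2}$ as holding the following data in disjoint sets of coordinates:
\begin{itemize}
\item two masks $w[0]$ and $w[1]$;
\item an assignment $\xi\in\F_2^N$, written in $\lceil N/d\rceil$ coordinates using a fixed basis of $K$;
\item masks $\mu_1,\dots,\mu_h$ and $p_0,\dots,p_R$ in $K$;
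\item the coefficients of masking polynomials $\pi_1,\dots,\pi_\ell$ over $K$, each of degree at most $2h+1$.
\end{itemize}
There is enough room by the choice of $d$.
The honest prover uses a satisfying assignment, chooses all masks uniformly and independently, and sets the rest of $w$ to zero.
It also chooses a uniform $w'\in K^{d/2}$.
The protocol starts with the seal of commitment~1, at which the honest prover commits to $x_1=(w',w)$.

\medskip\noindent\emph{Stage 1: the clauses.}
For $j\in[h]$ and $z\in\{0,1\}^\ell$, let $f_j(z)\in\F_2$ be $1$ if the $j$-th literal of clause $z$ is false under $\xi$, and $0$ otherwise.
Let $\tilde f_j$ be the multilinear polynomial in $Z=(Z_1,\dots,Z_\ell)$ that extends $f_j$.
The verifier draws $\lambda\in K^\ell$. Put
\[
F_j=\tilde f_j+\mu_jZ_1(Z_1+1),\qquad \Lambda=\prod_{i\in[\ell]}(1+Z_i+\lambda_iZ_i),\qquad P=\Lambda\prod_{j\in[h]}F_j .
\]
The polynomial $P$ has degree at most $2h+1$ in each variable, and
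\begin{equation}\label{eq:sum}
\sum_{z\in\{0,1\}^\ell}P(z)=\sum_{\text{clause $z$ is violated by }\xi}\ \prod_{i\in[\ell]}\lambda_i^{z_i}.
\end{equation}
For $i=1,\dots,\ell$, the prover sends a univariate polynomial $\hat g_i$ of degree at most $2h+1$, and the verifier then draws $r_i$.
The honest message is $\hat g_i=P_i+\pi_i$, where
\[
P_i(Y)=\sum_{z\in\{0,1\}^{\ell-i}}P(r_1,\dots,r_{i-1},Y,z).
\]
Let $r=(r_1,\dots,r_\ell)$.
The prover then sends $\eta_1,\dots,\eta_h$; the honest values are $\eta_j=F_j(r)$.
With $g_i=\hat g_i+\pi_i$, the verifier records the following equations in the unknown $w$:
\begin{equation}\label{eq:system}
\begin{aligned}
g_1(0)+g_1(1)&=0, & g_i(0)+g_i(1)&=g_{i-1}(r_{i-1})\quad(2\le i\le\ell),\\
g_\ell(r_\ell)&=\Lambda(r)\textstyle\prod_{j}\eta_j, & F_j(r)&=\eta_j\quad(j\in[h]).
\end{aligned}
\end{equation}
Each can be written as $L(w)=\beta$, where $\beta\in K$ is determined by the transcript, and $L\colon K^{d/2}\to K$ is an $\F_2$-linear map determined by $\phi$ and the coins.
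These maps involve only $\xi$, the $\mu_j$, and the $\pi_i$.

\medskip\noindent\emph{Stage 2: from $\F_2$ to $K$.}
The prover sends $e_R$, which is claimed to satisfy
\begin{equation}\label{eq:pad}
p_R+\sum_{i<R}\sigma^{2^i}(p_i)=e_R .
\end{equation}
The verifier multiplies each equation of~\eqref{eq:system} by its own new coin and adds the results to~\eqref{eq:pad}.
This gives one equation $L_0(w)=\beta_0$.

Every $\F_2$-linear map $K^{d/2}\to K$ is uniquely a $K$-linear combination of the terms $\sigma^j(w[l])$ with $0\le j<d$.
Say that it has \emph{level} $i$ if only terms with $2^i\mid j$ occur.
A map of level $R$ is $K$-linear.

For $i=0,\dots,R-1$, the verifier has an equation $L_i(w)=\beta_i$, with $L_i$ of level $i$.
Separating the terms according to whether $2^{i+1}\mid j$, we write
\[
L_i=L_i'+\sigma^{2^i}\circ L_i'',
\]
where $L_i'$ and $L_i''$ have level $i+1$.
The prover sends $e_i$, honestly $e_i=L_i''(w)$.
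The verifier draws $\theta_i$ and sets
\[
L_{i+1}=L_i'+\theta_iL_i'',\qquad \beta_{i+1}=\beta_i+\sigma^{2^i}(e_i)+\theta_ie_i .
\]
At the end, $L_R(w)=c\cdot w$ for some $c\in K^{d/2}$.
Put $c_1=(0,c)\in K^{d/2}\times K^{d/2}$ and $b_1=\beta_R$.

\medskip\noindent\emph{Stage 3: folding.}
There are rounds $i=1,\dots,R$. Put $m_i=d/2^i$.
At the start of round $i$, the verifier has $c_i=(c_i^0,c_i^1)\in K^{m_i}\times K^{m_i}$ and $b_i\in K$.
The honest prover has committed to a vector $x_i=(x_i^0,x_i^1)$ with $c_i\cdot x_i=b_i$.
\begin{enumerate}
\item The prover sends $\delta_i^0$ and $\delta_i^1$, honestly $\delta_i^0=c_i^1\cdot x_i^0$ and $\delta_i^1=c_i^0\cdot x_i^1$.
The verifier draws $\rho_i$.
The honest prover sets $x_{i+1}=x_i^0+\rho_ix_i^1\in K^{m_i}$.
\item If $i<R$, the seal of commitment $i+1$ comes next, and the honest prover commits to $x_{i+1}$, split into two halves.
If $i=R$, the prover sends $x_{R+1}\in K$.
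\item The verifier draws the query $(u_i,v_i^0,v_i^1)$ of commitment $i$ and receives the answer $(y_i^*,y_i^0,y_i^1)$.
\item The verifier now has two $K$-linear equations in an unknown $x\in K^{m_i}$:
\begin{align}
(\rho_ic_i^0+c_i^1)\cdot x&=\delta_i^0+\rho_ib_i+\rho_i^2\delta_i^1,\label{eq:first}\\
E_x(u_i)&=y_i^0+\rho_iy_i^1.\label{eq:second}
\end{align}
It draws $\gamma_i$ and adds $\gamma_i$ times~\eqref{eq:second} to~\eqref{eq:first}, obtaining $c_{i+1}\cdot x=b_{i+1}$.
\end{enumerate}
The verifier accepts if $c_{R+1}\cdot x_{R+1}=b_{R+1}$.

\medskip
The protocol has length $s=O(h\ell+\log d)$.
Commitment $i$ is answered before the seal of commitment $i+2$, so at most two commitments are open at any position.
The vectors $c_i$ depend only on $\phi$ and the coins.
For the honest prover, $w$ satisfies every equation of Stages~1 and~2, and $x_{i+1}$ satisfies~\eqref{eq:first} and~\eqref{eq:second}.
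So the honest prover is always accepted.

\begin{lemma}\label{lem:sound}
If $\phi$ is unsatisfiable, the protocol has error at most $2R\,2^{-d/32}$.
\end{lemma}
\begin{proof}
Fix a cheating prover.
For $i\le R$, let $x_i\in K^{m_i}\times K^{m_i}$ be the vector to which $S_i$ decodes, if there is one.
Let $x_{R+1}$ be the element sent in the last round.
Say that \emph{claim $i$ holds} if the prover has not given up by the time $b_i$ is computed, $x_i$ is defined, and $c_i\cdot x_i=b_i$.
The verifier accepts only if claim $R+1$ holds.

We first bound the probability that claim~1 holds.
The map $S_1$ is fixed before any coin is drawn.
We may assume that it decodes to some $(w',w)$, and we define $P$ and the $P_i$ from this $w$.
The assignment in $w$ violates a clause, so~\eqref{eq:sum} is a nonzero multilinear polynomial in $\lambda$.
It vanishes with probability at most $\ell/|K|$.

Suppose that it does not vanish and that $w$ satisfies~\eqref{eq:system}.
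The first equation gives $g_1\ne P_1$.
Let $i$ be the largest index with $g_i\ne P_i$.
If $i=\ell$, the last equations give $g_\ell(r_\ell)=P(r)=P_\ell(r_\ell)$.
If $i<\ell$, then $g_i(r_i)=P_{i+1}(0)+P_{i+1}(1)=P_i(r_i)$.
Both $g_i$ and $P_i$ are fixed before $r_i$ is drawn.
So the probability that such an $i$ exists is at most $\ell(2h+1)/|K|$.

If $w$ violates an equation of~\eqref{eq:system}, then $L_0(w)=\beta_0$ with probability at most $1/|K|$.
Suppose next that $L_i(w)\ne\beta_i$, and put
\[
A=L_i'(w)+\beta_i+\sigma^{2^i}(e_i),\qquad B=L_i''(w)+e_i .
\]
Then $A+\sigma^{2^i}(B)=L_i(w)+\beta_i\ne0$, so $(A,B)\ne(0,0)$.
Thus $L_{i+1}(w)+\beta_{i+1}=A+\theta_iB$ vanishes for at most one $\theta_i$.
Altogether, claim~1 holds with probability $O(h\ell+R)/|K|$.

Now condition on a transcript that ends just before $\rho_i$ and in which claim $i$ fails.
Let $X^0,X^1$ be the maps associated with $S_i$.
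If $x_i$ is defined, then $c_i\cdot x_i\ne b_i$, and after substituting $x=x_i^0+\rho_ix_i^1$ the two sides of~\eqref{eq:first} are quadratic polynomials in $\rho_i$ with different linear coefficients.
They agree for at most two values of $\rho_i$.
Exclude these values and the exceptional value of Lemma~\ref{lem:fold}.
For all remaining $\rho_i$, every solution $x$ of~\eqref{eq:first} satisfies
\[
\rk(X^0+\rho_iX^1+E_x)>d/16 .
\]

The vector $x_{i+1}$, if defined, is fixed before the query is drawn.
Suppose that it solves~\eqref{eq:first}, and condition also on $v_i^0$ and $v_i^1$.
The answer lies in $S_i(u_i,0,0)+S_i(0,v_i^0,v_i^1)+O_i$.
Hence $x_{i+1}$ can solve~\eqref{eq:second} only if $(X^0+\rho_iX^1+E_{x_{i+1}})(u_i)$ lies in a set of size at most $2^{d/32}$ that does not depend on $u_i$.
This has probability at most $2^{d/32-d/16}=2^{-d/32}$.
If $x_{i+1}$ violates one of the two equations, it satisfies their combination for at most one $\gamma_i$.

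Therefore claim $i$ fails and claim $i+1$ holds with probability at most $4/|K|+2^{-d/32}$.
The total error is at most $O(h\ell+R)/2^d+R\,2^{-d/32}$, which proves the lemma because $h\ell\le d$ and $d$ is large.
\end{proof}

It remains to describe the honest transcripts without knowing an assignment.
Put $\bar v=\rho_1v_1^0+v_1^1$.
Call a coin sequence \emph{generic} if $r_1\notin\F_2$, $u_1\ne0$, and $\bar v\ne0$.
At least half of the coin sequences are generic.

\begin{lemma}\label{lem:zk}
Given $\phi$ and a generic $\zeta\in\Omega$, one can compute in time $2^{O(sd)}$ a set $V_\zeta$ of accepting transcripts with coins $\zeta$, whose size is a power of two, with the following property.
If $\phi$ is satisfiable, then the transcript of the honest prover on the coins $\zeta$ is uniformly distributed on $V_\zeta$.
\end{lemma}
\begin{proof}
Let $M$ be the list of messages of Stages~1 and~2.
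Put $(y,y')=(E_w(u_1),E_w^*(\bar v))$. This pair lies in the hyperplane
\[
H=\{(y,y')\in K^2:\Tr(\bar vy)=\Tr(u_1y')\}.
\]
We claim that, for the honest prover, $M$, $(y,y')$, and $x_2$ are independent and uniform on $K^{|M|}$, $H$, and $K^{d/2}$, respectively.
We reveal the random choices in five steps.
Each step determines one part of these data, and that part is uniform given the earlier choices.
\begin{enumerate}
\item The $\mu_j$ determine the $\eta_j$, which are uniform because $r_1(r_1+1)\ne0$.
\item The $\pi_i$ determine the $\hat g_i=P_i+\pi_i$, which are uniform.
\item The $p_i$ determine the $e_i$.
The only terms of $L_0$ that involve these masks are those of~\eqref{eq:pad}.
The term $\sigma^{2^i}(p_i)$ is unchanged before step $i$ of Stage~2, contributes $p_i$ to $L_i''$, and is $K$-linear afterwards.
A $K$-linear term never contributes to a map $L_j''$.
So, for $i<R$, the message $e_i$ is $p_i$ plus a value that is already determined.
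Together with~\eqref{eq:pad}, this shows that $(p_0,\dots,p_R)\mapsto(e_0,\dots,e_R)$ is a bijection.
\item The masks $w[0],w[1]$ determine $(y,y')$.
Their contribution is the linear map
\[
(w[0],w[1])\mapsto\bigl(w[0]u_1+w[1]u_1^2,\ w[0]\bar v+\sigma^{-1}(w[1]\bar v)\bigr)\in H .
\]
In its kernel we have $w[0]=w[1]u_1$, and $z=\sigma^{-1}(w[1]\bar v)$ satisfies $u_1z^2=z$.
The kernel thus has two elements, so the map is onto $H$.
The contribution of the other coordinates also lies in $H$.
\item The vector $w'$ determines $x_2=w'+\rho_1w$, which is uniform.
\end{enumerate}

The messages of round~1 of Stage~3 are
\begin{gather*}
\delta_1^0=c\cdot x_2+\rho_1b_1,\qquad \delta_1^1=0,\\
y_1^*=E^*_{x_2}(v_1^0)+y',\qquad y_1^0=E_{x_2}(u_1)+\rho_1y,\qquad y_1^1=y .
\end{gather*}
All later messages are $\F_2$-linear functions of $x_2$ that depend only on $\phi$ and $\zeta$.
These formulas define a map $\Phi$ from triples $(M,(y,y'),x_2)$ to transcripts, whether or not $\phi$ is satisfiable.
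Let $V_\zeta$ be its image.

Every transcript in $V_\zeta$ is accepting: the displayed formulas make $x_2$ satisfy~\eqref{eq:first} and~\eqref{eq:second} in round~1, and the later rounds are played honestly.
The list $M$ is part of the transcript.
For fixed $M$, the map $\Phi$ is $\F_2$-affine, and its linear part does not depend on $M$.
Hence all nonempty fibers of $\Phi$ have the same size, and $|V_\zeta|$ is a power of two.
We can list $V_\zeta$ by enumerating $M$ and computing a basis of the image of the linear part.
\end{proof}

\section{Reduction for Independent Set and Chromatic Number}\label{sec:reduction}

We now combine the two previous sections into one unconditional reduction.
The parameters are those of Section~\ref{sec:protocol}, so $d=\Theta(\sqrt N+h\ell)$ and $s=O(h\ell+\log d)$.

\begin{theorem}\label{thm:gap}
Given $\phi$ and an integer $t\ge1$, one can compute deterministically in time $2^{O(tds)}$ a graph $G$ with $2^{td}\le n\le 2^{tds}$ vertices, a rank decomposition of $G$ of width at most $12d+2$, and an integer $Q$, such that:
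\begin{itemize}
\item if $\phi$ is satisfiable, then $\chi(G)\le Q$, and hence $\alpha(G)\ge n/Q$;
\item otherwise $\alpha(G)\le 2^{-td/64}\,n/Q$, and hence $\chi(G)\ge 2^{td/64}\,Q$.
\end{itemize}
For $t=1$, one can also compute a vertex ordering of width at most $s(12d+1)$.
\end{theorem}
\begin{proof}
We treat $t=1$ with a decomposition of width $12d+1$.
The general case then follows from Lemma~\ref{lem:power}, by taking $G^t$ and $Q^t$.

Put $T=sd=O(d^2)$.
Each set $V_\zeta$ of Lemma~\ref{lem:zk} has size $2^j$ for some $0\le j\le T$.
Fix the most frequent value $j$, and let $\Omega'$ be the set of generic $\zeta$ with $|V_\zeta|=2^j$.
Then $|\Omega'|\ge|\Omega|/(2T+2)\ge2^d$.
Let $G$ be the subgraph of the transcript graph induced by $\bigcup_{\zeta\in\Omega'}V_\zeta$, and let $Q=2^j(T+1)$.
We have $n=2^j|\Omega'|\le 2^T$, and Lemma~\ref{lem:width} gives the decomposition and the ordering.

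Suppose that $\phi$ is satisfiable.
Fixing the random choices of the honest prover gives an independent set of $G$ by Lemma~\ref{lem:honest}.
By Lemma~\ref{lem:zk}, this random set contains each vertex with probability $2^{-j}$.
So $Q$ independent samples miss a given vertex with probability at most $e^{-(T+1)}<1/n$.
Some $Q$ independent sets therefore cover $G$.

Suppose that $\phi$ is unsatisfiable. By Lemmas~\ref{lem:extract} and~\ref{lem:sound},
\[
\alpha(G)\le 4R\,2^{-d/32}|\Omega|\le 8R(T+1)^2\,2^{-d/32}\,\frac nQ\le 2^{-d/64}\,\frac nQ ,
\]
where the last inequality holds because $d$ is large.
\end{proof}

Consequently, approximating either problem on $G$ within a ratio smaller than $2^{td/64}$ decides $\phi$.
For a 3-CNF formula without repeated clauses we have $h=3$ and $\ell=O(\log N)$.
Then $d=\Theta(\sqrt N)$ and $s=O(\log d)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
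We may assume that $\eps<1$.
Given a 3-CNF formula, put $k=12d+2$, and let $t$ be the least integer with $td/64>k^{2-\eps}$.
Then $tds=O(N^{1-\eps/2}\log N)$.
Constructing $G$ and running the assumed algorithm decides the formula in time $2^{O(N^{1-\eps/2}\log N)}$, contradicting SH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Choose $\delta\in(0,1)$ with $1/(2-\delta)<1/2+\eps$.
Given a 3-CNF formula, take $t=\lceil d^{1-\delta}\rceil$.
Then $\log n\ge d^{2-\delta}$, so the rank-width is at most $(\log n)^{1/2+\eps}$ for large $N$.
The gap is $2^{td/64}\ge n^{1/(64s)}$, and $s=O(\log d)=O(\log\log n)$ with a constant independent of $\eps$.
Finally, time $2^{O(tds)}n^{O(1)}$ is time $2^{O(N^{1-\delta/2}\log N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $\phi$ have $m\le N^a$ clauses, and put $h=\lceil\log^2N\rceil$.
We first apply Schuler's width reduction~\cite{Sch05}.
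While some clause has more than $h$ variables, select $h$ of its literals and branch in two ways: either replace the clause by their disjunction, or set all of them to false.
Along any branch, the first option is used at most $m$ times and the second at most $N/h$ times.
This yields at most $(m+N+1)^{N/h}=2^{O(N/\log N)}$ formulas of width at most $h$, and $\phi$ is satisfiable if and only if one of them is.

For each nontrivial resulting formula we have $d=\Theta(\sqrt N)$ and $s=O(\log^3N)$.
Put $k=12d+2$, and let $t$ be the least integer with $td/64>k^2/\log^4k$.
Then $tds=O(N/\log N)$ and $k^2=\Theta(N)$.
The assumed algorithm decides each formula in time $2^{o(N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}, part 2]
Given a 3-CNF formula, take $t=1$ and $k=s(12d+1)=O(\sqrt N\log N)$.
Since $s=O(\log k)$, the gap $2^{d/64}$ exceeds $2^{ck/\log k}$ for a suitable absolute constant $c>0$.
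For $\eps<1$, the assumed algorithm decides the formula in time $2^{N^{1-\eps/2}\log^{O(1)}N}$, contradicting SH.
\end{proof}

The lower bound carries over to other maximization problems, using the twin construction of~\cite{BKN23}.

\begin{corollary}
Theorem~\ref{thm:main} also holds for \textsc{Maximum Clique}, \textsc{Maximum Induced Matching}, and \textsc{Maximum Induced Forest}.
\end{corollary}
\begin{proof}
Complementing a graph changes each cut-rank by at most one, which handles cliques.
For the other two problems, obtain $G'$ from $G$ by replacing each vertex by two adjacent twins.
This increases the width of a decomposition by at most one, and $\alpha(G')=\alpha(G)$.
An independent set of $G$ of size $p$ gives an induced matching of $G'$ with $p$ edges, which is also an induced forest with $2p$ vertices.
Conversely, at least half of the vertices of any induced forest form an independent set.
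So the two optima are $\alpha(G)$ and $2\alpha(G)$.
\end{proof}

\section{Approximation on Graphs of Small Linear Rank-width}\label{sec:linear}

We prove the first part of Theorem~\ref{thm:linear}.
As in~\cite{NORS21}, we describe the graph by a family of intervals with small overlap.
The improved bound comes from the next lemma, which pays a factor of two for each layer of intervals.
An equivalence relation on a linearly ordered set is \emph{convex} if its classes are intervals.

\begin{lemma}\label{lem:blocks}
Let $G$ have a linearly ordered vertex set with convex equivalence relations $\sim_1,\dots,\sim_r$.
Suppose that the adjacency of distinct vertices $i,j$ is determined by the set $\{a\in[r]:i\sim_aj\}$.
Then $V(G)$ can be partitioned in polynomial time into at most $2^r$ sets that induce cographs.
\end{lemma}
\begin{proof}
We use induction on $r$.
If $r=0$, then $G$ is complete or edgeless.

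Otherwise split $V(G)$ greedily into consecutive blocks $B_1,B_2,\dots$, each the longest prefix of the remaining vertices that lies in one class of some relation.
Inside a block, one relation holds for all pairs.
So by induction each block splits into at most $2^{r-1}$ cographs, which we number.

Let $i\in B_p$ and $j\in B_{p'}$ with $p'\ge p+2$.
If $i\sim_aj$, then by convexity $B_{p+1}$ and the first vertex of $B_{p+2}$ lie in one class of $\sim_a$, contradicting the choice of $B_{p+1}$.
Hence no relation holds between such vertices, and either all these pairs are adjacent or none is.
Thus the cographs that have the same number and lie in blocks of the same parity together induce their complete join or their disjoint union.
This gives at most $2^r$ cographs.
The recursion has depth $r$, and the subproblems at each depth are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}, part 1]
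Let the vertices be $1,\dots,n$ in the given order, where we may assume $k\le n$, and let $A_i\in\F_2^n$ be row $i$ of the adjacency matrix.
For $f\in\F_2^n$, let $f^{>i}$ be obtained by setting the first $i$ entries to zero.
For $f\ne0$, let $e(f)$ be its last nonzero position.

We build a family $\mathcal B$ of nonzero vectors with distinct values $e(f)$, and sets $\mathcal B_1,\dots,\mathcal B_n\subseteq\mathcal B$, by Gaussian elimination.
For $i=1,\dots,n$, start with $g=A_i^{>i}$ and $\mathcal B_i=\emptyset$.
While $g\ne0$ and $e(g)=e(f)$ for some $f\in\mathcal B$, replace $g$ by $g+f^{>i}$ and put $f$ in $\mathcal B_i$.
Each such step decreases $e(g)$ or makes $g$ zero.
If a nonzero $g$ remains, put it in $\mathcal B$ and in $\mathcal B_i$, and set $b(g)=i$.

Associate with $f\in\mathcal B$ the interval $J_f=[b(f),e(f)]$.
By construction,
\[
A_i(j)=\sum_{f\in\mathcal B_i}f(j)\qquad\text{for }i<j .
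\]
Moreover, $f\in\mathcal B_i$ implies $i\in J_f$, and $f(j)=1$ implies $j\in J_f$.

By induction on $b(f)$, for $p\ge b(f)$ the vector $f^{>p}$ lies in the span of $A_1^{>p},\dots,A_p^{>p}$.
This span has dimension at most $k$.
The vectors $f^{>p}$ with $b(f)\le p<e(f)$ have distinct last nonzero positions, so they are linearly independent.
At most one further interval ends at $p$.
Hence every vertex lies in at most $k+1$ intervals, and we can greedily color the intervals with $k+1$ colors so that intervals of the same color are disjoint.

Write $i\sim_aj$ if $i=j$ or an interval of color $a$ contains both.
If $i$ lies in an interval $J_f$ of color $a$, let $x_a(i)\in\F_2$ indicate whether $f\in\mathcal B_i$, and let $y_a(i)=f(i)$.
Otherwise set both values to zero.
For $i<j$ we obtain
\[
A_i(j)=\sum_{a:\ i\sim_aj}x_a(i)\,y_a(j).
\]
Partition the vertices into at most $4^{k+1}$ classes according to the list $(x_a(i),y_a(i))_{a\in[k+1]}$.
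Within a class, adjacency is determined by $\{a:i\sim_aj\}$.
Lemma~\ref{lem:blocks} splits each nonempty class into at most $2^{k+1}$ cographs, for a total of at most $8^{k+1}$.

One of these cographs has independence number at least $\alpha(G)/8^{k+1}$, so the largest of their maximum independent sets is an $8^{k+1}$-approximation.
Coloring the cographs optimally with disjoint palettes uses at most $8^{k+1}\omega(G)\le8^{k+1}\chi(G)$ colors.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

Under SH, the best ratio for \IS{} that is achievable in time $2^{O(k^{2-\eps})}n^{O(1)}$ is $2^{k^{2-o(1)}}$ for rank-width $k$, and $2^{k^{1-o(1)}}$ for linear rank-width $k$ with a given ordering.
The first of these bounds leaves a polynomial-time algorithm that returns a single vertex or solves the instance exactly essentially optimal.

Three questions remain.
Can the ratio in Theorem~\ref{thm:threshold} be raised to $n^{\Omega(1)}$, or even to $n^{1-\eps}$?
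Our loss of $\log\log n$ comes from the logarithmic length of the protocol, and a protocol of constant length would give the former.
Does $\mathrm{FPT}\ne\mathrm{W}[1]$ already exclude constant-factor approximations in time $2^{o(k^2)}n^{O(1)}$, as it excludes exact algorithms~\cite{Mol26}?
Our reduction does not show this, because its transcripts are too long for formulas with exponentially many clauses.
Finally, what is the best ratio for \textsc{Dominating Set} in time $2^{O(k^{2-\eps})}n^{O(1)}$?

\end{document}
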